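\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbf R}}
\newcommand{\mV}{{\mathcal V}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mG}{{\mathcal G}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Divergence of Galerkin gradients]{Almost everywhere divergence of
Galerkin gradients for continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35J25, 65N30, 42C15}

\begin{document}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set, and let $\mV$ be a
closed subspace of the real Sobolev space $H^1(\Omega)$ which contains
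$H^1_0(\Omega)$ and on which the Poincar\'e inequality
$\|v\|\le C\|\nabla v\|$ holds. This covers Dirichlet and mixed boundary
conditions. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L_2$ inner
product and norm. Fix $f\in L_2(\Omega)$ with $f\ne0$ almost everywhere, for
example $f=1$, and let $\mC$ be the set of strictly positive functions in
$C(\overline\Omega)$, with the uniform topology.

For $a\in\mC$, the equation $-\divv(a\nabla u)=f$ has a unique weak solution
$u\in\mV$, characterised by
\begin{equation}\label{eq}
 (a\nabla u,\nabla v)=(f,v)\qquad\text{for all }v\in\mV .
\end{equation}
A \emph{Galerkin method} is a sequence of finite dimensional subspaces
$V_k\subset\mV$ such that $\dist(v,V_k)\to0$ for every $v\in\mV$. On replacing
$\mV$ by $V_k$ in (\ref{eq}) one obtains approximations $u_k\in V_k$. Put
\[
 E(a)=\nabla u,\qquad E_k(a)=\nabla u_k .
\]
By C\'ea's lemma $E_k(a)\to E(a)$ in $L_2$. The problem considered here is
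whether this convergence also holds almost everywhere, at least for a well
chosen method.

On an interval the answer is yes, since piecewise linear elements give
$E_k(a)$ as a quotient of local averages. In higher dimensions, uniform
estimates for finite element gradients under smoothness assumptions go back
to Rannacher and Scott \cite{RS}; see also \cite[Chapter 8]{BS}. For $a=1$, on
convex polytopes of dimension two or three with quasi-uniform meshes, Diening,
Rolfes and Salgado \cite{DRS} bounded $|\nabla u_k|$ pointwise by the maximal
function of $\nabla u$, and this gives almost everywhere convergence. For
rough coefficients there are $L_p$ estimates with $p$ near $2$
\cite[Section 8.6]{BS}, and Babu\v ska and Osborn \cite{BO} showed that
convergence in norm can be arbitrarily slow. Neither fact decides the
pointwise question, and we know of no earlier answer for continuous or for
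bounded measurable coefficients.

Our first theorem gives a negative answer for every Galerkin method at once.
In this respect it resembles the theorem of Erd\H os and V\'ertesi \cite{EV}
on Lagrange interpolation with arbitrary nodes.

\begin{thm}\label{galerkin}
For every Galerkin method there is a residual set of coefficients $a\in\mC$
such that, for almost every $x\in\Omega$, the sequence $(E_k(a)(x))_{k}$ is
dense in $\R^n$.
\end{thm}

Theorem~\ref{general} below extends the divergence to all convergent methods,
adaptive or not, which use finitely many linear measurements of $a$ at each
stage.

For standard finite elements, the passage from convergence to divergence takes
place on the scale of the iterated logarithm. Define
\[
 [a]_\alpha=\sup_{x\ne y}|a(x)-a(y)|\,
 \big(\log\log(10+|x-y|^{-1})\big)^{\alpha}.
\]

\begin{thm}\label{fem}
Let $\Omega$ be a convex polytope in $\R^2$ or $\R^3$, let
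$\mV=H^1_0(\Omega)$, and let $V_k$ be the Lagrange finite element spaces of a
fixed degree on nested, conforming, shape regular triangulations whose
simplices have diameters comparable to $2^{-k}$.
\begin{itemize}
\item[(i)] If $a\in\mC$ and $[a]_\alpha<\infty$ for some $\alpha>1/2$, then
$E_k(a)\to E(a)$ almost everywhere.
\item[(ii)] For every $0<\kappa<1/2$ there is $a\in\mC$ with
$\|a-1\|_\infty\le\kappa$ and $[a]_{1/4}\le\kappa$ such that
$\limsup_k|E_k(a)|=\infty$ almost everywhere.
\end{itemize}
\end{thm}

We do not determine what happens for $1/4<\alpha\le1/2$.

The divergence results are applications of Theorem~\ref{main}, which concerns
exact solutions only. There a small and rapid oscillation is added to the
coefficient on each of $N$ disjoint sets in turn. For a fixed proportion of
the points, the gradient undergoes a prescribed change at some step, however
small the oscillation may be. The frequencies can be chosen so that a
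numerical method resolves the oscillations one at a time, and it then
reproduces all the intermediate gradients.

Several ingredients are known. The sets come from an iterated laminate
\cite[Chapter 9]{Mil}; laminates were used to produce large gradients by
Faraco \cite{Far}, following a proposal of Milton. The modelling of martingale
transforms by widely separated frequencies is due to Bourgain \cite{Bou}. The
linear term in Lemma~\ref{network} is a form of the example which gives the
lower bound $\sqrt{\log N}$ for martingale transforms of the summation
operator; see Wenzel \cite{Wen}. Hiding a perturbation from finitely many
measurements is the usual adversary argument of information-based complexity
\cite{TWW}. The proof of Theorem~\ref{fem}(i) combines \cite{DRS} with the
dyadic splitting of Rademacher and Menshov \cite{KS}.

\section{Gradients for successively laminated coefficients}\label{statement}

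For a unit vector $\xi\in\R^n$ and $\rho>0$, let
\[
 D_{\xi,\rho}\,y=y+(\rho-1)(\xi\cdot y)\xi,\qquad y\in\R^n .
\]
A function on $\overline\Omega$ is called \emph{smooth} if it extends to a
function in $C^\infty(\R^n)$. We also use the notation $E(A)$ when the
coefficient in (\ref{eq}) is a bounded, measurable, uniformly positive
function or symmetric matrix $A$.

\begin{thm}\label{main}
Let $\rho,\delta>0$. For every sufficiently small $\tau>0$ there is
$p=p(\rho,\delta,\tau)>0$ with the following property. Let $a\in\mC$ be
smooth, let $\xi$ be a unit vector and let $B\subset\Omega$ be measurable. Let
$L$ be a sufficiently large integer, and put
\[
 N=4^L,\qquad \epsilon=\tau L^{-1/4}.
\]
Then there are numbers $\Lambda\ge N$ and $\beta>0$, and functions
$\chi_1,\dots,\chi_N\in C_c^\infty(\Omega)$ with disjoint supports,
$0\le\chi_j\le1$ and $|\nabla\chi_j|\le\Lambda$, such that the following
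holds. Given any $\lambda_1,\dots,\lambda_N\ge\Lambda$, define
\begin{equation}\label{aj}
 a_j=a\Big(1+\epsilon\sum_{i\le j}\chi_i\cos(\lambda_i\,\xi\cdot x)\Big).
\end{equation}
If $b_1,\dots,b_N$ are measurable, $a/2\le b_j\le2a$ and
$\|b_j-a_j\|_{L_1}\le\beta$, then
\begin{equation}\label{hit}
 \big|\{x\in B:\min_j|E(b_j)-D_{\xi,\rho}E(a)|\le\delta|E(a)|\}\big|
 \ge p|B| .
\end{equation}
When $\Omega$ is convex and $\mV=H^1_0(\Omega)$, one can arrange that
$\log\log\Lambda\le C_nL$, with $C_n$ depending only on $n$.
\end{thm}

The proof is given in Section~\ref{proof}. What matters is that $p$ stays fixed
as $\epsilon\to0$.

\begin{rem}
The constants implicit in $\lesssim$ may depend on $\Omega$, $\mV$, $f$, the
mesh parameters and the coefficient being perturbed. They never depend on $k$,
$L$ or the frequencies.
\end{rem}

\subsection{Hodge decomposition and regularity}

Let $P$ be the orthogonal projection of $L_2(\Omega;\R^n)$ onto the closed
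subspace $\nabla\mV$. We use three standard facts.

\begin{itemize}
\item For coefficients $A$, $b$ and any field $F\in L_2(\Omega;\R^n)$,
\begin{equation}\label{post}
 \|E(b)-F\|\lesssim\|(I-P)F\|+\|P(bF-AE(A))\|,
\end{equation}
with a constant depending only on the upper and lower bounds of $b$. Indeed
$P(bE(b))=P(AE(A))$, so that $e=E(b)-PF\in\nabla\mV$ satisfies
\[
 (be,e)=(AE(A)-bF,e)+(b(I-P)F,e).
\]
This is a form of the estimate of Prager and Synge \cite{PS}. In particular
$\|E(b)-E(a)\|\lesssim\|b-a\|_\infty$ for $b$ near $a$.
\item If $a$ is smooth, then $E(a)\ne0$ almost everywhere. For in this case
$u\in H^2_{\rm loc}$, so $\nabla^2u$, and with it $f$, vanishes almost
everywhere on $\{\nabla u=0\}$.
\item If $\Omega$ is convex, $a$ is smooth, $1/2\le\sigma\le1$, and
$v\in H^1_0(\Omega)$ solves $-\divv(aD_{\xi,\sigma}\nabla v)=g\in L_2$, then
\begin{equation}\label{h2}
 \|v\|_{H^2}\le C(1+\|\nabla a\|_\infty)\|g\|,
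\end{equation}
where $C$ depends on $a$ only through its upper and lower bounds. After
dividing by $a$ and making a linear change of variables, this is the $H^2$
estimate for the Laplacian on convex domains \cite[Section 3.2]{Gri}.
\end{itemize}

\section{Divergence of methods with finite information}\label{methods}

By a \emph{method} we mean a sequence of maps $T_k$ from $\mC$ to measurable
vector fields on $\Omega$ which satisfies the following hypotheses.
\begin{itemize}
\item[(H1)] (Convergence) If $a\in\mC$ is smooth, then $T_k(a)\to E(a)$ in
measure.
\item[(H2)] (Finite information) For each $a\in\mC$ and each $k$ there is a
finite set $\mF\subset C(\overline\Omega)^*$ such that $T_k(b)=T_k(a)$
whenever $b\in\mC$ and $\ell(b)=\ell(a)$ for all $\ell\in\mF$.
\end{itemize}
Hypothesis (H2) holds for any deterministic algorithm which computes $T_k(a)$
from finitely many point values or integrals of $a$, even when each is chosen
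in the light of the previous ones. So quadrature, finite differences and
adaptive refinement are all allowed.

\begin{thm}\label{general}
For every method there is a dense set of $a\in\mC$ such that, for almost every
$x\in\Omega$, the sequence $(T_k(a)(x))_k$ is dense in $\R^n$. If each $T_k$ is
continuous for convergence in measure, then this set is residual.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{galerkin}]
Take $T_k=E_k$. C\'ea's lemma gives (H1). The field $E_k(a)$ is a continuous
function of the finitely many numbers $(a\nabla\phi_i,\nabla\phi_j)$, where
$(\phi_i)$ is a basis of $V_k$. So Theorem~\ref{general} applies.
\end{proof}

Now fix a method. For $b\in\mC$, a measurable field $Z$ and $\eta>0$, let
\[
 S(b,Z,\eta)=\{x\in\Omega:|T_k(b)(x)-Z(x)|<\eta\text{ for some }k\}.
\]
Given $\gamma>0$, finitely many $k$ account for all of this set except a part
of measure less than $\gamma$. By (H2) there is therefore a finite set of
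functionals such that
\[
 |S(b,Z,\eta)\setminus S(b',Z,\eta)|<\gamma
\]
for every $b'\in\mC$ on which they take the same values as on $b$. To
\emph{freeze $S(b,Z,\eta)$ up to $\gamma$} means to require that these
functionals annihilate all later changes of the coefficient.

\begin{defn}
Let $a\in\mC$ be smooth. An \emph{$(\mF,\eta)$-perturbation} of $a$ is a smooth
$b\in\mC$ such that $\|b-a\|_\infty<\eta$ and $\ell(b)=\ell(a)$ for
$\ell\in\mF$. A field $Z$ is \emph{attainable at $a$} if, for every finite
$\mF\subset C(\overline\Omega)^*$ and every $\eta>0$, some
$(\mF,\eta)$-perturbation $b$ satisfies $|\Omega\setminus S(b,Z,\eta)|<\eta$.
\end{defn}

\begin{prop}\label{constant}
Every constant field is attainable at every smooth $a\in\mC$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $(z_m)_{m\ge1}$ be dense in $\R^n$. Take a smooth $c_0\in\mC$ and
$0<r<\min c_0$, and put $\eta_m=2^{-m}r$. By Proposition~\ref{constant} we can
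successively choose perturbations $c_m$ of $c_{m-1}$, of size less than
$\eta_m$, such that $|\Omega\setminus S(c_m,z_m,\eta_m)|<\eta_m$, each time
freezing $S(c_m,z_m,\eta_m)$ up to $\eta_m$. The uniform limit $a$ lies in
$\mC$, within distance $r$ of $c_0$. As the functionals are continuous,
\begin{equation}\label{bc}
 |\Omega\setminus S(a,z_m,\eta_m)|<2\eta_m\qquad\text{for all }m.
\end{equation}
By the Borel--Cantelli lemma, almost every $x$ belongs to all but finitely
many of the sets $S(a,z_m,\eta_m)$. For such $x$ the sequence $(T_k(a)(x))_k$
is dense.

If the $T_k$ are continuous, then $a\mapsto|S(a,z,\eta)|$ is lower
semicontinuous. For each $m$, the inequality in (\ref{bc}) with
$\eta_m=2^{-m}$ then defines an open subset of $\mC$, which is dense by
Proposition~\ref{constant}. The intersection of these sets is residual.
\end{proof}

We derive Proposition~\ref{constant} from two lemmas.

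\begin{lem}\label{hide}
Let $\mF\subset C(\overline\Omega)^*$ be finite, $\phi\in C_c^\infty(\Omega)$,
$|\xi|=1$ and $\gamma>0$. For all large $\lambda$ there is a smooth $w$,
annihilated by $\mF$, such that
\[
 |w|\le|\phi|+\gamma\quad\text{and}\quad
 \|w-\phi\cos(\lambda\,\xi\cdot x)\|_{L_1}\le\gamma .
\]
\end{lem}

\begin{proof}
We may assume that $\mF=\{\ell_i\}$ is linearly independent. Smooth functions
are dense in $C(\overline\Omega)$, so there are smooth $\psi_j$ with
$\ell_i(\psi_j)=\delta_{ij}$. Regard the $\ell_i$ as measures, and let
$\gamma'>0$. There is a compact Lebesgue null set outside which their singular
parts have total variation less than $\gamma'$. Take a smooth $\zeta$ with
values in $[0,1]$ which vanishes on this set and equals $1$ outside a set of
measure $\gamma'$. Put $w'=\zeta\phi\cos(\lambda\,\xi\cdot x)$. By the
Riemann--Lebesgue lemma, $|\ell_i(w')|\le(1+\|\phi\|_\infty)\gamma'$ for large
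$\lambda$. If $\gamma'$ is small enough, then $w=w'-\sum\ell_i(w')\psi_i$ has
the required properties.
\end{proof}

\begin{lem}\label{products}
If $M$ is a finite product of matrices $D_{\xi,\rho}$, then $ME(a)$ is
attainable at $a$ for every smooth $a\in\mC$.
\end{lem}

\begin{proof}
For the empty product this follows from (H1), with $b=a$. Assume the assertion
for $M$, and let $D=D_{\xi,\rho}$. Fix $a$, $\mF$ and $\eta$, and abbreviate
$S(b)=S(b,MDE(a),\eta)$. Suppose that $|\Omega\setminus S(b)|\ge\eta$ for every
$(\mF,\eta)$-perturbation $b$ of $a$.

By (\ref{post}) and Chebyshev's inequality, there are $\delta>0$ and
$0<\eta_1\le\eta$ such that every $(\mF,\eta_1)$-perturbation $c$ satisfies
\begin{equation}\label{small}
 \delta|M|\,|E(c)|+|MD|\,|E(c)-E(a)|<\eta/2
\end{equation}
outside a set of measure $\eta/2$. Fix $\tau$ and $p$ as in
Theorem~\ref{main}. Let $s$ be the supremum of $|S(c)|$ over these
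perturbations, and choose one with $|S(c)|>s-p\eta/8$. Freeze $S(c)$ up to
$p\eta/8$. The set $B$ of points outside $S(c)$ at which (\ref{small}) holds
has measure at least $\eta/2$. Apply Theorem~\ref{main} to $c$, $\xi$ and $B$,
with $L$ so large that $\epsilon<1/4$ and
$\|c-a\|_\infty+\epsilon\|c\|_\infty<\eta_1$.

Let $\gamma>0$. Starting from $c_0=c$, we construct $b_j$ and $c_j$ for
$j=1,\dots,N$. Every change is to be annihilated by $\mF$ and by the
functionals frozen so far. First put $b_j=c_{j-1}+w_j$, where $w_j$ is given by
Lemma~\ref{hide} with $\phi=\epsilon c\chi_j$ and some $\lambda_j\ge\Lambda$.
Next use the induction hypothesis to find a perturbation $c_j$ of $b_j$, of
size less than $\gamma$, with
\[
 |\Omega\setminus S(c_j,ME(b_j),\gamma)|<\gamma,
\]
and freeze $S(c_j,ME(b_j),\gamma)$ up to $\gamma$.

Since the $\chi_j$ have disjoint supports, $|b_j-c|$ and $|c_j-c|$ are at most
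$\epsilon c+2N\gamma$. The $L_1$ distance from $b_j$ to the function
(\ref{aj}), formed with $c$ in place of $a$, is at most
$N\gamma(1+|\Omega|)$. So if $\gamma<\eta/2$ is small enough, all these
coefficients lie in $\mC$, the $b_j$ are admissible in Theorem~\ref{main}, and
$c_N$ is an $(\mF,\eta_1)$-perturbation of $a$.

By (\ref{hit}) and (\ref{small}), we have $\min_j|ME(b_j)-MDE(a)|<\eta/2$ on a
subset of $B$ of measure at least $p\eta/2$. All of this subset, except a part
of measure $2N\gamma$, lies in $S(c_N)$. Hence
\[
 |S(c_N)|\ge|S(c)|-p\eta/8+p\eta/2-2N\gamma>s
\]
for small $\gamma$. This contradicts the definition of $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{constant}]
Every positive definite symmetric matrix is a product of matrices
$D_{\xi,\rho}$, and if $y\cdot z>0$ then some such matrix maps $y$ to $z$. As
$n\ge2$, the products in Lemma~\ref{products} therefore act transitively on
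$\R^n\setminus\{0\}$.

Fix $a$, $\mF$, $\eta$ and $z\in\R^n$. Since $E(a)\ne0$ almost everywhere,
compactness provides products $M_1,\dots,M_r$ such that
$\min_i|M_iE(a)-z|<\eta/3$ outside a set of measure $\eta/3$. Put $c_0=a$. Use
Lemma~\ref{products} to choose, successively, $(\mF,\gamma)$-perturbations
$c_i$ of $c_{i-1}$ for which $S(c_i,M_iE(c_{i-1}),\gamma)$ has complement of
measure less than $\gamma$, and freeze each of these sets up to $\gamma$.
Since $\|E(c_{i-1})-E(a)\|\lesssim r\gamma$, the coefficient $b=c_r$ is as
required when $\gamma$ is small.
\end{proof}

\section{Finite elements and the modulus of continuity}\label{elements}

Throughout this section we assume the hypotheses of Theorem~\ref{fem}. The
interpolation and inverse estimates used below can be found in
\cite[Chapter 4]{BS}.

\subsection{Convergence}

Let $P_k$ be the orthogonal projection onto $\nabla V_k$, and put
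$P^*F=\sup_k|P_kF|$. The theorem of \cite{DRS} states that, in the present
setting and for $F\in\nabla H^1_0(\Omega)$, the function $|P_kF|$ is bounded
almost everywhere by a constant independent of $k$ times the
Hardy--Littlewood maximal function of $F$. Hence
\begin{equation}\label{drs}
 \|P^*F\|\lesssim\|F\|,\qquad F\in\nabla H^1_0(\Omega).
\end{equation}
As $\bigcup V_k$ is dense, it follows that $P_kF\to F$ almost everywhere.

Fix $a$ as in Theorem~\ref{fem}(i), drop it from the notation $E$, $E_k$, and
put $\epsilon_k=(\log k)^{-\alpha}$ for $k\ge2$.

\begin{lem}\label{super}
We have $\|E-E_k\|\lesssim\epsilon_k$. If $F\in\nabla H^1_0(\Omega)$ and
$P_k(aF)=0$, then $\|P_kF\|\lesssim\epsilon_k\|F\|$.
\end{lem}

\begin{proof}
Let $h=2^{-k}$ and $r=h^{1/4}$, so that $r\lesssim\epsilon_k$. Extend $a$ to
$\R^n$ by composing with the nearest point projection onto $\overline\Omega$,
and mollify at scale $r$. The result $b$ satisfies
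$|a-b|\lesssim\epsilon_k$, $|\nabla b|\lesssim r^{-1}$ and
$|\nabla^2b|\lesssim r^{-2}$. By C\'ea's lemma, (\ref{post}) and (\ref{h2}),
\[
 \|E-E_k\|\lesssim\|E-E(b)\|+\dist(E(b),\nabla V_k)
 \lesssim\epsilon_k+h/r\lesssim\epsilon_k .
\]

Next let $\phi\in V_k$ with $\|\nabla\phi\|=1$, and let $z\in H^1_0$ solve
$\divv(b\nabla z)=\Delta\phi$, so that $\|\nabla z\|\lesssim1$. With $q=1/b$
we have $z=q\phi-y$, where $y\in H_0^1$ solves
$\divv(b\nabla y)=\divv(b\phi\nabla q)$. Thus $\|y\|_{H^2}\lesssim r^{-3}$ by
(\ref{h2}). On a simplex $T$ with barycentre $x_T$, nodal interpolation
reproduces $q(x_T)\phi$, and the inverse inequality gives
\[
 \|\nabla^2((q-q(x_T))\phi)\|_{L_2(T)}\lesssim r^{-2}\|\phi\|_{H^1(T)} .
\]
So the nodal interpolant $\psi\in V_k$ of $z$ satisfies
$\|\nabla(z-\psi)\|\lesssim hr^{-3}=r$. Finally
\[
 (F,\nabla\phi)=(F,b\nabla z)=(F,(b-a)\nabla z)+(aF,\nabla(z-\psi)),
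\]
and both terms are $O(\epsilon_k\|F\|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fem}(i)]
It is enough to show that $P_kE-E_k\to0$ almost everywhere. Let $K=2^{2^m}$
and $K\le k<K^2$. The interval $(k,K^2]$ is a disjoint union of dyadic
intervals with integer endpoints, at most one of each length. For a dyadic
interval $J=(i,i']\subset(K,K^2]$ put $R_J=P_i(E_{i'}-E_i)$, and put
$R=P_{K^2}(E-E_{K^2})$. Since $P_kP_i=P_k$ when $i\ge k$, we have
\[
 P_kE-E_k=P_kR+\sum_JP_kR_J,
\]
the sum being over the intervals which make up $(k,K^2]$. Therefore
\[
 \max_{K\le k<K^2}|P_kE-E_k|\le P^*R+
 \sum_{0\le s<2^{m+1}}\Big(\sum_{|J|=2^s}(P^*R_J)^2\Big)^{1/2}.
\]
By Galerkin orthogonality, Lemma~\ref{super} gives
$\|R\|\lesssim\epsilon_K^2$ and $\|R_J\|\lesssim\epsilon_K\|E_{i'}-E_i\|$.
Increments over disjoint intervals are orthogonal in $L_2(a\,dx)$, so for each
$s$
\[
 \sum_{|J|=2^s}\|R_J\|^2\lesssim\epsilon_K^2\|E-E_K\|^2\lesssim\epsilon_K^4 .
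\]
By (\ref{drs}), the maximum above has norm
$O(2^m\epsilon_K^2)=O(2^{(1-2\alpha)m})$. This is summable in $m$ because
$\alpha>1/2$.
\end{proof}

\subsection{Divergence}

\begin{proof}[Proof of Theorem~\ref{fem}(ii)]
Let $X$ be the set of smooth $a$ with $\|a-1\|_\infty<\kappa$ and
$[a]_{1/4}<\kappa$. For $H>0$ let $U_H(a)=\{x:\sup_k|E_k(a)(x)|>H\}$. Since
each $E_k$ is continuous,
\begin{equation}\label{lsc}
 |U_H(a)\setminus U_H(b)|\to0\qquad\text{as }\|b-a\|_\infty\to0 .
\end{equation}
So the sets $\{a:|\Omega\setminus U_H(a)|<\eta\}$ are open in the uniform
closure of $X$. By Baire's theorem it suffices to show that they are dense.

Suppose not. Then for some $H$ and $\eta$ there is a ball
$Y=\{c\in X:\|c-a\|_\infty<\eta_1\}$, with $a\in X$, on which
$|\Omega\setminus U_H(c)|\ge\eta$. After decreasing $\eta_1$ we can find $d>0$
such that, for every $c\in Y$, we have $|E(c)|>d$ outside a set of measure
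$\eta/2$. Take $\delta=1$ and $\rho$ with $(\rho/\sqrt n-1)d>H+1$. Fix $\tau$,
small compared with $\kappa$, and $p$ as in Theorem~\ref{main}.

Choose $c\in Y$ for which $|U_H(c)|$ is within $p\eta/(4n)$ of its supremum
over $Y$. There are a coordinate vector $\xi$ and a set $B$, disjoint from
$U_H(c)$ and of measure at least $\eta/(2n)$, on which
$\sqrt n\,|\xi\cdot E(c)|\ge|E(c)|>d$. Apply Theorem~\ref{main} to $c$, $\xi$
and $B$, with $\lambda_j=\Lambda^{2j}$ and $b_j=a_j$. Then
\begin{equation}\label{large}
 \max_j|E(a_j)|>H+1\quad\text{on a subset of $B$ of measure at least }
 p\eta/(2n).
\end{equation}

Put $b=a_N$, and choose $k_j$ so that $h_j=2^{-k_j}$ is within a factor $2$ of
$\Lambda^{-2j-1}$. As $|\nabla a_j|\lesssim\lambda_j$, C\'ea's lemma and
(\ref{h2}) give
\[
 \|E_{k_j}(a_j)-E(a_j)\|\lesssim h_j\lambda_j\lesssim\Lambda^{-1}.
\]
For $v,v'\in V_{k_j}$, integrate by parts in the direction $\xi$ on each
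simplex. The inverse and trace inequalities, together with
$|\nabla(c\chi_i)|\lesssim\Lambda\le1/h_j$, yield
\[
 |((b-a_j)\nabla v,\nabla v')|\lesssim
 \sum_{i>j}\frac{\|\nabla v\|\,\|\nabla v'\|}{\lambda_ih_j}
 \lesssim\Lambda^{-1}\|\nabla v\|\,\|\nabla v'\| .
\]
Subtracting the Galerkin equations for $b$ and $a_j$, we obtain
$\|E_{k_j}(b)-E_{k_j}(a_j)\|\lesssim\Lambda^{-1}$. Therefore
\[
 \sum_j\|E_{k_j}(b)-E(a_j)\|^2\lesssim N\Lambda^{-2}\to0
 \qquad\text{as }L\to\infty .
\]
With (\ref{lsc}) and (\ref{large}), this shows that
$\liminf_{L\to\infty}|U_H(b)|\ge|U_H(c)|+p\eta/(2n)$.

This contradicts the choice of $c$, once we know that $b\in Y$ for large $L$.
The function $w=b-c$ satisfies $|w|\le2\tau L^{-1/4}$ and
$|\nabla w|\lesssim\Lambda^{2N}$. If $|x-y|\ge\Lambda^{-4N}$, then
$\log\log(10+|x-y|^{-1})\le C_n'L$, by the last assertion of
Theorem~\ref{main}. If $|x-y|<\Lambda^{-4N}$, then
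$|w(x)-w(y)|\lesssim|x-y|^{1/2}$. Hence
$[w]_{1/4}\le C_n''\tau+o(1)<\kappa/2$. As $c$ is smooth, there is $r_0>0$
such that pairs with $|x-y|<r_0$ contribute less than $\kappa/4$ to
$[c]_{1/4}$. The remaining pairs contribute $o(1)$ to $[w]_{1/4}$. So
$[b]_{1/4}<\kappa$ and $b\in Y$ for large $L$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Choose orthonormal coordinates with $\xi=e_1$, and write
$D_\sigma=D_{e_1,\sigma}$. We may assume that $\epsilon\le1/2$. The harmonic
mean of $1+\epsilon\cos$ over a period is
\[
 1-t=\sqrt{1-\epsilon^2}.
\]
Note that $Lt^2\le\tau^4$, and that $t\sqrt L\to\tau^2/2$ as $L\to\infty$. We
first study a finite model, and then transfer it to $\Omega$.

\subsection{A series--parallel network}

Identify $\{1,\dots,N\}$ with $\{0,1\}^{2L}$ in lexicographic order, and regard
its elements $\omega=(\omega_1,\dots,\omega_{2L})$ as the leaves of a binary
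tree. Fix a leaf $j$. Put $\sigma_{2L}^j(\omega)=1-t$ for $\omega\le j$, and
$\sigma_{2L}^j(\omega)=1$ for $\omega>j$. For $l=2L,\dots,1$, define
$\sigma^j_{l-1}$ by averaging $\sigma^j_l$ over the two values of $\omega_l$,
using the harmonic mean if $l$ is odd and the arithmetic mean if $l$ is even.
Thus $\sigma_l^j$ depends only on $\omega_1,\dots,\omega_l$ and takes values in
$[1-t,1]$. Define
\[
 \rho^j_l=\prod_{i\le l,\ i\text{ odd}}\sigma^j_{i-1}/\sigma^j_i ,
 \qquad 0\le l\le 2L .
\]
Then $0<\rho_l^j\le(1-t)^{-L}\le N$, and the following properties are
immediate.
\begin{itemize}
\item[(a)] If $l$ is odd, then
$\sigma^j_l\rho^j_l=\sigma^j_{l-1}\rho^j_{l-1}$, and $\rho^j_l-\rho^j_{l-1}$
has mean zero in $\omega_l$.
\item[(b)] If $l$ is even, then $\rho^j_l=\rho^j_{l-1}$, and
$\sigma^j_l\rho^j_l-\sigma^j_{l-1}\rho^j_{l-1}$ has mean zero in $\omega_l$.
\end{itemize}
Call $j$ \emph{good} if $|\rho^j_{2L}(j)-\rho|<\delta/2$, and let $\pi_L$ be
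the proportion of good leaves.

\begin{lem}\label{network}
If $\tau$ is small enough, depending on $\rho$ and $\delta$, then there is
$p=p(\rho,\delta,\tau)>0$ such that $\liminf_{L\to\infty}\pi_L\ge2p$.
\end{lem}

\begin{proof}
Write $j=(j_1,\dots,j_{2L})$. Among the leaves whose first $l$ digits agree
with those of $j$, the proportion which are at most $j$ is
\[
 \theta_l=2^{l-2L}+\sum_{i>l}2^{l-i}j_i .
\]
Let $r_l=\sigma_l^j(j)-(1-t\theta_l)$, so that $r_{2L}=0$. On each subtree
which branches off the path to $j$, the function $\sigma^j_{2L}$ is constant.
Also, the harmonic and arithmetic means of two numbers in $[1-t,1]$ differ by
at most $t^2$. Hence $|r_{l-1}|\le|r_l|/2+t^2$, and so $|r_l|\le2t^2$. Taking
logarithms, we obtain
\[
 |\log\rho_{2L}^j(j)-tW(j)|\le CLt^2\le C\tau^4,\qquad
 W(j)=\sum_{l=0}^{2L-1}(-1)^{l+1}\theta_l,
\]
with an absolute constant $C$.

Let $j$ be uniformly distributed. Then $W$ is an affine function of the
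independent digits $j_i$, in which $j_i$ has the coefficient
\[
 \sum_{l<i}(-1)^{l+1}2^{l-i}=\tfrac13\big((-1)^i-2^{-i}\big).
\]
The mean of $\theta_l$ is $\frac12+2^{l-2L-1}$. So the mean of $W$ is bounded,
and its variance is $L/18+O(1)$. By the central limit theorem, $tW$ converges
in law to a centred Gaussian variable $Z$ of variance $\tau^4/72$.

Choose $r>0$ such that $|y-\log\rho|<2r$ implies $|e^y-\rho|<\delta/2$. If
$C\tau^4<r$, then $j$ is good whenever $|tW(j)-\log\rho|<r$. We take $2p$ to be
the probability that $|Z-\log\rho|<r$.
\end{proof}

\subsection{Choice of frequencies}

For $g\in L_2(\Omega)$ define
\[
 K(g,\lambda)=\inf\{\|g-\phi\|+\lambda^{-1}\|\nabla\phi\|:
 \phi\in H^1_0(\Omega)\}.
\]
This decreases to zero as $\lambda\to\infty$.

\begin{lem}\label{osc}
Let $s$ be a bounded function on $\R$ with a bounded primitive $s_1$. If
$m\ne m'$ and $\varphi$ is smooth, then
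\begin{gather*}
 \|(I-P)(g\,s(\lambda x_m)e_m)\|+\|P(g\,s(\lambda x_m)e_{m'})\|
 \le CK(g,\lambda),\\
 |(g\,s(\lambda x_m),\varphi)|\le C_\varphi K(g,\lambda).
\end{gather*}
The constants depend on $s$ only through $\|s\|_\infty+\|s_1\|_\infty$.
\end{lem}

\begin{proof}
For $\phi\in H^1_0$ put $\psi=\lambda^{-1}\phi\,s_1(\lambda x_m)\in H^1_0$.
Then
\[
 \|\nabla\psi-g\,s(\lambda x_m)e_m\|
 \le C(\|g-\phi\|+\lambda^{-1}\|\nabla\phi\|).
\]
The field $\nabla\psi$ lies in $\nabla\mV$, while
$\partial_m\psi\,e_{m'}-\partial_{m'}\psi\,e_m$ is orthogonal to $\nabla\mV$.
This proves the first estimate. The second follows from
$(\partial_m\psi,\varphi)=-(\psi,\partial_m\varphi)$ and the Poincar\'e
inequality for $\phi$.
\end{proof}

Let $v_j\in\mV$ solve (\ref{eq}) with the coefficient $aD_{\sigma_0^j}$. Let
$\mG$ be the finite set consisting of $1$ and all the functions
$\partial_mv_j$ and $a\,\partial_mv_j$. We choose numbers
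$N=\mu_0\le\mu_1\le\dots\le\mu_{2L+1}$ as follows. Once $\mu_l$ is known for
some $1\le l\le2L$, put
\[
 \omega_l(x)=\begin{cases}
 \lfloor\mu_lx_1\rfloor\bmod2,&l\text{ odd},\\
 \lfloor\mu_lx_2\rfloor\bmod2,&l\text{ even}.
 \end{cases}
\]
A \emph{cell of level $l$} is the set of points of $\Omega$ at which
$\omega_1,\dots,\omega_l$ take prescribed values; the cell of level $0$ is
$\Omega$. Choose $\mu_{l+1}$ so that
\begin{equation}\label{freq}
 K(\one_Gg,\mu_{l+1})\le N^{-4}
\end{equation}
for all cells $G$ of level $l$ and all $g\in\mG$. Denote the cells of level
$2L$ by $G_j=\{x:\omega(x)=j\}$. Each cell is open up to a null set. So there
are smooth $\chi_j$ with values in $[0,1]$, compactly supported in the interior
of $G_j$, such that
\begin{equation}\label{cut}
 \|(\one_{G_j}-\chi_j)g\|\le N^{-4},\qquad g\in\mG .
\end{equation}
Finally take $\Lambda\ge\mu_{2L+1}$ with $|\nabla\chi_j|\le\Lambda$ for all
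$j$.

If $\Omega$ is convex and $\mV=H^1_0$, these choices can be made explicit. By
(\ref{h2}), the set $\mG$ is bounded in $H^1$, uniformly in $L$. Take
$\mu_{l+1}=\mu_l^{30n}$. The boundary of a cell $G$ of level $l$ lies in the
union of $\partial\Omega$ and $O(\mu_l)$ hyperplanes. With
$r=\mu_{l+1}^{-1/2}$, there is therefore a smooth cut-off $\zeta$, compactly
supported in the interior of $G$, which satisfies $|\nabla\zeta|\lesssim1/r$
and differs from $\one_G$ on a set of measure $O(\mu_lr)$. The H\"older and
Sobolev inequalities give
\[
 \|(\one_G-\zeta)g\|+\mu_{l+1}^{-1}\|\nabla(\zeta g)\|
 \lesssim(\mu_lr)^{1/(2n)}+r\lesssim\mu_l^{-7}\le N^{-7}.
\]
For large $L$ this proves (\ref{freq}). It also proves (\ref{cut}), if we take
the cut-offs of level $2L$ as the $\chi_j$. We may then put
$\Lambda=\mu_{2L+1}$, for which $\log\log\Lambda\le C_nL$.

\subsection{Approximation of the gradients}

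We regard $\sigma_l^j$ and $\rho_l^j$ as functions on $\Omega$ by substituting
$\omega=\omega(x)$. Given $\lambda_1,\dots,\lambda_N\ge\Lambda$, define
\[
 q_j=1+\epsilon\sum_{i\le j}\one_{G_i}\cos(\lambda_ix_1),\qquad
 \varrho_j=\sigma^j_{2L}\rho^j_{2L}/q_j,\qquad
 F_j=D_{\varrho_j}\nabla v_j .
\]

\begin{lem}\label{approx}
There is $\beta>0$, independent of the $\lambda_i$, such that
$\|E(b_j)-F_j\|\lesssim N^{-2}$ for all $b_j$ as in Theorem~\ref{main}.
\end{lem}

\begin{proof}
Omit the superscript $j$. By (a) and (b),
\begin{align*}
 F_j-\nabla v_j&=\Big(\sum_{l\text{ odd}}(\rho_l-\rho_{l-1})
  +\rho_{2L}\Big(\frac{\sigma_{2L}}{q_j}-1\Big)\Big)\partial_1v_j\,e_1,\\
 aq_jF_j-aD_{\sigma_0}\nabla v_j&=
  \sum_{l\text{ even}}(\sigma_l\rho_l-\sigma_{l-1}\rho_{l-1})\,
  a\,\partial_1v_j\,e_1+(q_j-1)\sum_{m\ge2}a\,\partial_mv_j\,e_m .
\end{align*}
On a cell of level $l-1$, the increment with index $l$ is a constant of size
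at most $N$ times $(-1)^{\omega_l(x)}$. It oscillates in $x_1$ in the first
identity, and in $x_2$ in the second. On $G_i$ with $i\le j$, the factor
$\rho_{2L}$ is constant, and
\[
 \frac{\sigma_{2L}}{q_j}-1=\frac{1-t}{1+\epsilon\cos(\lambda_ix_1)}-1,
 \qquad q_j-1=\epsilon\cos(\lambda_ix_1)
\]
are periodic functions of $\lambda_ix_1$ with mean zero. On $G_i$ with $i>j$
both vanish. There are fewer than $2N$ cells in all. Applying Lemma~\ref{osc}
and (\ref{freq}) on each of them, we get
\[
 \|(I-P)F_j\|+\|P(aq_jF_j-aD_{\sigma_0}\nabla v_j)\|
 \lesssim N\cdot N\cdot N^{-4}.
\]

Next, $|F_j|\le2N|\nabla v_j|$, whatever the $\lambda_i$ may be. Hence
$\|(a_j-aq_j)F_j\|\lesssim N^{-2}$ by (\ref{cut}). Since $b_j-a_j$ is uniformly
bounded and the finitely many functions $|\nabla v_j|^2$ are integrable, we
can choose $\beta$ so that $\|b_j-a_j\|_{L_1}\le\beta$ implies
$\|(b_j-a_j)F_j\|\le N^{-2}$. The lemma now follows from (\ref{post}) with
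$A=aD_{\sigma_0}$.
\end{proof}

\subsection{Measure estimate}

It remains to prove (\ref{hit}), and we may assume that $|B|>0$. The operator
$PaD_\sigma$ on $\nabla\mV$ is invertible and affine in $\sigma$, so
$\sigma\mapsto E(aD_\sigma)$ is continuously differentiable from $[1/2,1]$ to
$L_2$. Consequently
\[
 \max_j|\nabla v_j-E(a)|\le R_1:=\int_{1-t}^1|\partial_\sigma E(aD_\sigma)|
 \,d\sigma
\]
almost everywhere, and $\|R_1\|\lesssim t$. By Lemma~\ref{approx}, the function
$R_2=\max_j|E(b_j)-F_j|$ satisfies $\|R_2\|^2\lesssim N^{-3}$.

Let $\Omega_L$ be the union of the cells $G_j$ with $j$ good. On such a cell
$\varrho_j=\rho_{2L}^j(j)(1+O(\epsilon))$, so $|\varrho_j-\rho|\le3\delta/4$
for large $L$. Thus, on this cell,
\[
 |E(b_j)-D_\rho E(a)|\le\tfrac34\delta|E(a)|+(1+\rho+\delta)R_1+R_2 .
\]
As $E(a)\ne0$ almost everywhere, the right-hand side exceeds $\delta|E(a)|$
only on a set whose measure tends to zero as $L\to\infty$, uniformly in the
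$\lambda_i$ and $b_j$.

Finally, expand the indicator of the set of good leaves in the Haar functions
of the tree. This writes $\one_{\Omega_L}-\pi_L$ as a sum of fewer than $N$
terms $c_G\one_G(-1)^{\omega_l(x)}$, where $G$ is a cell of level $l-1$ and
$|c_G|\le1$. By Lemma~\ref{osc} and (\ref{freq}),
\[
 |(\one_{\Omega_L}-\pi_L,\varphi)|\le C_\varphi N^{-3}
\]
for smooth $\varphi$. Approximating $\one_B$ in $L_1$, we conclude that
$|B\cap\Omega_L|-\pi_L|B|\to0$. By Lemma~\ref{network}, the left-hand side of
(\ref{hit}) is therefore at least $2p|B|-o(1)$. Thus (\ref{hit}) holds for
large $L$, and Theorem~\ref{main} is proved. \qed

\end{document}
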